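\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Norm}{\mathsf{Norm}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HN}{\mathcal{F}_{HN}}
\newcommand{\RHN}{\mathcal{F}_{HN}^{\infty}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
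\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Refined Harder-Narasimhan filtrations and tensor products]{On refined Harder-Narasimhan filtrations and their compatibility with tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Cornut's tensor product theorem from the Harder-Narasimhan filtration to all layers of its canonical refinement, whose graded pieces are polystable. No restriction is needed in characteristic zero. In characteristic $p$, the result holds exactly for the tensor constructions of height less than $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a category with rank and degree functions \cite{An09}, the Harder-Narasimhan filtration $\HN(E)$ cuts an object $E$ into semi-stable pieces, and says nothing about their inner structure. Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP1} found a canonical way to continue. Their refined filtration $\RHN(E)$ is indexed by the lexicographically ordered group $\Gamma=\mathbb{R}\oplus\mathbb{R}\oplus\cdots$. Its first layer is $\HN(E)$ and its graded pieces are polystable. For bundles on a Riemann surface, the other layers govern the iterated logarithms in the asymptotics of the Yang-Mills flow \cite{HKKP2}.

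Cornut \cite{Co18} gave a criterion for $\HN$ to be a $\otimes$-functor on a $k$-linear quasi-Tannakian category $\sC$, and for $\HN\circ x$ to be exact, where $x:\Rep(G)\to\sC$ is an object with reductive structure group $G$. He verified it for filtered vector spaces, normed vector spaces and normed $\varphi$-modules. The aim of this paper is to extend these results from the first layer to the whole of $\RHN$. Let $p$ be the characteristic of $k$, \emph{with the convention that $p=\infty$ in characteristic zero}. Suppose that $\sC$ is rigid and that $\HN$ is a $\otimes$-functor, as in Cornut's three cases. We show in theorem~\ref{thm:main} that for nonzero objects $E_i$ of $\sC$,
\[
\RHN(E_1\otimes\cdots\otimes E_n)=\RHN(E_1)\otimes\cdots\otimes\RHN(E_n)\quad\text{if}\quad\sum_i(\rank E_i-1)<p.
\]
In characteristic zero, $\RHN$ is thus a $\otimes$-functor as soon as $\HN$ is. More generally, if $\HN\circ x$ is exact and $G$ has a faithful representation of height $<p$, then a single exact $\otimes$-filtration on $x$ computes $\RHN(x(\tau))$ for all representations $\tau$ of height $<p$. These bounds are optimal (theorem~\ref{thm:sharp}): for normed vector spaces, the first statement fails for \emph{every} family of two or more ranks $\geq2$ beyond the bound, and for split $G$ the second one fails for \emph{every} $\tau$ of height $\geq p$.

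Later tensor product theorems, such as those for normed isocrystals \cite{CT24} or for Hermitian adelic bundles \cite{CY26}, concern the first layer. For the other layers, two special cases of our formula are classical, both with $\deg=0$. When the $E_i$'s are semisimple, it is the theorem of Chevalley, Serre \cite{Se94} and Deligne \cite{De14} on the semisimplicity of tensor products. For vector spaces with one nilpotent operator in characteristic zero, it is the multiplicativity of monodromy filtrations \cite[1.6.9]{De80}; see \cite{FR08} for related results on one nilpotent element in characteristic $p$. For complex bundles on a curve, \cite{HKKP2} suggests an analytic approach, which is not available in our setting. Finally, Ib\'a\~nez N\'u\~nez \cite{IN23} has defined refined filtrations on stacks with good moduli spaces, and shown their compatibility with closed immersions and with base change on the moduli space; tensor product maps are of neither kind.

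In section~\ref{sec:lattices}, we review the construction of \cite{HKKP1} in the metric language of \cite{Co18}. Each new layer is a filtration of minimal norm, a point of view which comes from Kempf \cite{Ke78}, \cite[\S3]{HKKP1} and \cite{IN23}. Section~\ref{sec:tannakian} treats Tannakian categories and is the heart of the paper. The saturation method of Serre and Deligne, through the structure theorem of \cite{BDP17}, first allows us to compute radicals with a space of nilpotent elements $u$ of $\Lie G$. The constraint in our minimization problem then says that a certain norm over $k((t))$ is fixed by the elements $\exp(t^{-1}u)$, a condition which is preserved by Cornut's convex projections of buildings. This settles one layer. We then construct a new subgroup of $G$ which controls the next one. Section~\ref{sec:quasi} passes to quasi-Tannakian categories, and section~\ref{sec:examples} contains the examples and counterexamples.

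We leave one question open. In characteristic $p$, $\HN$ may fail to be a $\otimes$-functor, for instance on vector bundles over a curve. Does the above formula still hold there in the same range of ranks?

\section{Weight filtrations on modular lattices}\label{sec:lattices}

\subsection{Basic notions}

Let $X$ be a modular lattice of finite length with a rank function. References to \cite{Co18} follow the numbering of its March 2017 arXiv version.

\subsubsection{}

An $\mathbb{R}$-filtration on $X$ is a non-increasing, left continuous map $f:\mathbb{R}\to X$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. We write $f_+(\gamma)=\sup_{\eta>\gamma}f(\eta)$ and $\Gr_f^\gamma=[f_+(\gamma),f(\gamma)]$. By \cite[2.3]{Co18}, these filtrations form a complete CAT(0)-space $(\bF(X),d)$. The distance from $f$ to the trivial filtration $0$ is given by
\[
\|f\|^2=\sum_\gamma\gamma^2\rank\Gr_f^\gamma,
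\]
and the geodesic from $f$ to $g$ is given for $0<s<1$ by
\[
\gamma\mapsto\bigvee\{f(a)\wedge g(b):(1-s)a+sb=\gamma\}.
\]

\subsubsection{}

Recall that $X$ is complemented if and only if $1$ is a join of atoms, if and only if $0$ is a meet of coatoms, and that all of its intervals are then complemented. For $c\in X$, let $\rad(c)$ be the meet of the coatoms of $[0,c]$, with $\rad(0)=0$. Thus $[b,c]$ is complemented if and only if $\rad(c)\leq b$. The isomorphisms $[b\wedge c,c]\simeq[b,b\vee c]$ show that $\rad$ is non-decreasing. They also show that for $r=\rad(b)\vee\rad(c)$, both $b\vee r$ and $c\vee r$ are joins of atoms of $[r,1]$. Therefore $\rad(b\vee c)=\rad(b)\vee\rad(c)$.

\subsection{Minimal filtrations}

Let $R:X\to X$ be any map which preserves finite joins, with $R(0)=0$ and $R^N(1)=0$ for $N\gg0$. Set
\[
\bP(R)=\{f\in\bF(X):R(f(\gamma))\leq f(\gamma+1)\text{ for all }\gamma\in\mathbb{R}\}.
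\]
For $w\in\bP(R)$, we consider the following $\{0,1\}$-sublattice of $\Gr_w=\prod_\gamma\Gr_w^\gamma$, and the following function on it:
\[
\Lambda=\{b=(b_\gamma):R(b_\gamma)\leq b_{\gamma+1}\text{ for all }\gamma\},\qquad\delta(b)=\sum_\gamma\gamma\rank[w_+(\gamma),b_\gamma].
\]

\begin{lem}\label{lem:min}
The set $\bP(R)$ has a unique element $w$ of minimal norm. For this element, $\delta(1)=0$ and $\delta(b)\geq0$ for every $b\in\Lambda$.
\end{lem}

\begin{proof}
The set $\bP(R)$ contains $\gamma\mapsto R^{\max(0,\lceil\gamma\rceil)}(1)$. It is convex by the formula for geodesics. By \cite[2.3.4]{Co18}, there is a constant $C$ such that for all $f,g\in\bF(X)$,
\[
f(\gamma+\epsilon)\leq g(\gamma)\leq f(\gamma-\epsilon)\quad\text{with}\quad\epsilon=C\,d(f,g).
\]
If $g\in\bP(R)$, this gives $R(f(\gamma))\leq f(\gamma+1-2\epsilon)$. So $\bP(R)$ is closed by left continuity, and it has a unique point $w$ closest to $0$.

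Let $b\in\Lambda$ and let $\Sigma$ be the discrete set of all integer translates of the jumps of $w$. For a small $\epsilon>0$, set $f(\eta)=b_\gamma$ if $\gamma<\eta\leq\gamma+\epsilon$ with $\gamma\in\Sigma$, and $f(\eta)=w(\eta)$ otherwise. Then $f\in\bP(R)$ and
\[
\|f\|^2=\|w\|^2+2\epsilon\,\delta(b)+\epsilon^2\rank(b),
\]
thus $\delta(b)\geq0$. Translating $w$ in both directions similarly gives $\delta(1)=0$.
\end{proof}

\subsection{Iterated weight filtrations}

\subsubsection{}

For $R=\rad$, we call $w=w(X)$ the \emph{weight filtration} of $X$. Up to the sign of the indices, the condition $w\in\bP(\rad)$ and the two properties of $\delta$ in lemma~\ref{lem:min} are the three conditions which characterize the weight filtration in \cite[\S1.3]{HKKP1}. The \emph{derived lattice} of $X$ is
\[
X'=\{b\in\Lambda:\delta(b)=0\}.
\]
It is a $\{0,1\}$-sublattice of $\Gr_w$, since $\delta\geq0$ and $\delta(b\vee c)+\delta(b\wedge c)=\delta(b)+\delta(c)$. We give it the induced rank function.

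If $w=0$, then $X$ is complemented and $X'=X$. Otherwise $X'$ is shorter than $X$. Indeed, if they have the same length, each step in a maximal chain of $X'$ changes a single coordinate $b_\gamma$ without changing $\delta$, which forces $\gamma=0$. We set $X_0=X$, $w_n=w(X_{n-1})$ and $X_n=X'_{n-1}$, so that $w_n=0$ for $n\gg0$.

\subsubsection{}\label{sub:gamma}

Let $E$ be an object of a Tannakian category $\sT$. A finite descending filtration of $E$ indexed by $\Gamma=\mathbb{R}\oplus\Gamma$ amounts to an $\mathbb{R}$-filtration $f$ on $E$, together with a $\Gamma$-filtration on each $\Gr_f^\gamma E$. This correspondence is compatible with morphisms, exact sequences and tensor products, as one sees by applying a fiber functor and choosing splittings.

Take $X=\Sub(E)$ with its natural rank function, and set $E_0=E$, $E_n=\Gr_{w_n}E_{n-1}$. Then $X_n$ is a lattice of $\mathbb{R}^n$-graded subobjects of $E_n$. The sequence $(w_1,w_2,\ldots)$ thus defines a $\Gamma$-filtration $\cW(E)$ on $E$, the \emph{iterated weight filtration}. Its graded pieces are semisimple, and it is trivial if and only if $E$ is semisimple.

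\begin{lem}\label{lem:formal}
The filtration $\cW$ is functorial. It is compatible with direct sums, duals, and twists by invertible objects.
\end{lem}

\begin{proof}
Let $a$ and $b$ be complements in a lattice $X$ as above. For $f\in\bP(\rad)$, set $f_a=f\wedge a$ and $f_b=(f\vee a)\wedge b$. The intervals $[f_a(\gamma+1),f_a(\gamma)]$ and $[f_b(\gamma+1),f_b(\gamma)]$ are isomorphic to subintervals of $[f(\gamma+1),f(\gamma)]$, so they are complemented. Thus $f_a\vee f_b$ belongs to $\bP(\rad)$, and its steps have the same ranks as those of $f$. By uniqueness, $w=w_a\vee w_b$. Since squared norms add up, $w_a$ and $w_b$ are the weight filtrations of $[0,a]$ and $[0,b]$. The images of $a$ and $b$ in $\Gr_w$ are therefore complements in $X'$, and the intervals below them are $[0,a]'$ and $[0,b]'$. By induction, $\cW$ is compatible with direct sums.

For a morphism $\phi:E\to F$, the automorphism $(y,z)\mapsto(y,z+\phi y)$ of $E\oplus F$ preserves $\cW(E)\oplus\cW(F)$, which gives functoriality. Twisting does not change $\Sub(E)$, and duality reverses it. The conditions defining $\bP(\rad)$ and $\Lambda$ say that certain intervals are complemented. Like the norm and $\delta$, they are thus preserved when one reverses both the order and the sign of the indices.
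\end{proof}

\subsubsection{}

We refer to \cite{De14} for extensions of scalars in Tannakian categories.

\begin{lem}\label{lem:galois}
Let $k'$ be a finite Galois extension of the ground field of $\sT$ such that $\sT_{k'}$ is neutral. Then $\cW(E_{k'})=\cW(E)_{k'}$ for every $E\in\sT$.
\end{lem}

\begin{proof}
\emph{Module lattices.} Let $X$ be the lattice of submodules of a finite dimensional $k'$-vector space $V$ for a subalgebra $A$ of $\End(V)$, with $\rank=\dim$. We claim that $X'$ is again of this form. Let $A_1\subset\End(\Gr_wV)$ be generated by the projectors of the grading, the operators of degree $0$ induced by $A$, and the operators of degree $1$ induced by the radical of $A$. Then $\Lambda$ is the lattice of $A_1$-submodules. The $A_1$-modules are graded, and those which are semi-stable of slope $0$ for the degree $-\delta$ form an abelian subcategory, in which the lattice of subobjects of $\Gr_wV$ is $X'$. Our claim follows from \cite[Lemma 2.13]{DM82}, applied to the forgetful functor.

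\emph{Descent.} Let $\Delta$ be the Galois group, and let $X_n$ and $Y_n$ be the derived lattices for $E$ and $E_{k'}$. We show by induction that $Y_n$ is a $\Delta$-stable sublattice of $\Sub(E_{n,k'})$ with $X_n=Y_n^\Delta$. This holds for $n=0$. Assume it for $n$, fix $c\in X_n$, and let $r$ be its radical in $Y_n$. Then $r\in X_n$. If $a$ is a coatom of $[0,c]$ in $X_n$, then $a\vee r$ lies below a coatom of $[0,c]$ in $Y_n$, so $r\leq a$.

Conversely, let $b\in[r,c]$ in $X_n$. Consider the retractions $(c/r)_{k'}\to(b/r)_{k'}$ whose kernel belongs to $Y_n$. By the first part, they are the module retractions for some $k'$-algebra, so they form a $k'$-affine subspace of $\Hom_\sT(c/r,b/r)\otimes k'$. This subspace is non-empty and $\Delta$-stable. If $\pi$ belongs to it and $z\in k'$ has trace $1$, it thus contains the fixed point $\sum_{s\in\Delta}s(z\pi)$. Hence $b$ has a complement in the interval $[r,c]$ of $X_n$.

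So $r$ is also the radical of $c$ in $X_n$. Since $w(Y_n)$ is fixed by $\Delta$, it follows that $w(Y_n)=w(X_n)$, and then that $X_{n+1}=Y_{n+1}^\Delta$.
\end{proof}

\section{Weight filtrations on Tannakian categories}\label{sec:tannakian}

\subsection{Basic notions}

Let $G$ be a connected reductive group over $k$, with Lie algebra $\fg$. Extension of scalars to an algebraic closure $\bar k$ is denoted by a bar.

\subsubsection{}\label{sub:facts}

Let $2\rho^\vee$ be the sum of the positive coroots of $\bar G$. The \emph{height} $\hgt(\tau)$ of $\tau\in\Rep(G)$ is the maximum of $\langle\mu,2\rho^\vee\rangle$ over the weights $\mu$ of $\bar\tau$. We say that $\tau$ is \emph{low} if $\hgt(\tau)<p$. The weights of $\rho^\vee$ on $\bar\tau$ range from $-\hgt(\tau)/2$ to $\hgt(\tau)/2$. Let $h_G$ be the largest Coxeter number of a simple factor of $\bar G$, with $h_G=1$ for a torus.

For $k=\bar k$ and $p<\infty$, we will use the following results. See \cite[Part II]{Se98} and \cite[2.2 and \S4]{BDP17} for the first two, and \cite[Theorem 2.5]{BDP17} for the third.
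\begin{enumerate}
\item[(F1)] A low representation of a reductive group is semisimple.
\item[(F2)] If $p>h_G$, there is a $G$-equivariant isomorphism $\exp$ from the nilpotent variety of $\fg$ to the unipotent variety of $G$. For $\tau$ low and $u$ nilpotent, $d\tau(u)^p=0$ and $\tau(\exp u)=\sum_{j<p}d\tau(u)^j/j!$.
\item[(F3)] Suppose that $p>h_G$. Let $H\subset G$ be a subgroup scheme which contains $s\mapsto\exp(su)$ for every nilpotent $u\in\Lie H$. Then $H^0_{\mathrm{red}}$ and its unipotent radical are normal in $H$, and $H^0/H^0_{\mathrm{red}}$ is diagonalizable.
\end{enumerate}
Their analogues in characteristic zero are classical.

\subsubsection{}\label{sub:buildings}

A \emph{real cocharacter} $\lambda$ of $G$ is a homomorphism to $G$ from the diagonalizable $k$-group with character group $\mathbb{R}$. Its image is a split torus $T_\lambda$. It grades every representation $Y=\bigoplus Y_\gamma$, and \emph{splits} the filtration $\gamma\mapsto\bigoplus_{\eta\geq\gamma}Y_\eta$. These filtrations form the vectorial Tits building $\bF(G,k)$. Similarly, a finite sequence of commuting real cocharacters splits a $\Gamma$-filtration on every representation.

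A faithful representation $G\subset GL(V)$ identifies $\bF(G,k)$ with a closed convex subset of the space $\bF(V)$ of all $\mathbb{R}$-filtrations on the vector space $V$, and
\[
\bF(G,k)=\bF(G,\bar k)\cap\bF(V)
\]
by \cite[5.1.2]{Co18}. The convex projection $\pr:\bF(V)\to\bF(G,k)$ is non-expanding and $G(k)$-equivariant, and it fixes $0$.

Set $K=k((t))$ with $|t|=e^{-1}$. Any $f\in\bF(V)$ defines a norm $\alpha_f$ on $V\otimes K$, by
\[
\alpha_f\Bigl(\sum_jt^jv_j\Bigr)=\max_je^{-j-f^\sharp(v_j)},\qquad f^\sharp(v)=\sup\{\gamma:v\in f(\gamma)\}.
\]
It is denoted by $\circ+f$ in \cite[5.2.9]{Co18}. The extended Bruhat-Tits building $\mathbf{B}^e(G,K)$ is a $G(K)$-stable convex subset of the CAT(0)-space of norms on $V\otimes K$, and \cite[5.2.11, Theorem 24]{Co18} gives:
\begin{enumerate}
\item[(F4)] The unique point of $\mathbf{B}^e(G,K)$ closest to $\alpha_f$ is $\alpha_{\pr(f)}$.
\end{enumerate}

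\subsection{Radicals}\label{sub:radicals}

In sections~\ref{sub:radicals} to \ref{sub:derived}, we assume that $G$ is split with $p>h_G$. We fix a low faithful representation $G\subset GL(V)$ and a closed subgroup scheme $H\subset G$. We write $\Sub_H(V)$ for the lattice of $H$-stable subspaces.

Let $A\subset\End(V)$ be the smallest linear subspace which contains $H$ as a subscheme. It is a subalgebra, its formation commutes with field extensions, and its submodules in $V$ are the elements of $\Sub_H(V)$. Let $J$ be the radical of $A$ and set
\[
\fu=\fg\cap J.
\]
This space is normalized by the group scheme $H$, and consists of nilpotent elements.

\begin{prop}\label{prop:radical}
For every $Z\in\Sub_H(V)$, $\rad(Z)=\fu Z$.
\end{prop}

\begin{proof}
Since $\fu Z$ is $H$-stable and contained in $JZ=\rad(Z)$, we have to show that $Z/\fu Z$ is semisimple. In the first two steps, we assume that $k=\bar k$.

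\emph{Saturation.} Replacing $H$ by the scheme-theoretic intersection $G\cap A^\times$ does not change $A$. Then $\Lie H=\fg\cap A$, and (F3) applies to $H$ by (F2). Let $Q=H^0_{\mathrm{red}}$, with unipotent radical $U$ and reductive quotient $M=Q/U$. If $g\in H(k)$ is unipotent, then $\log g$ is a polynomial in $g-1$ without constant term. Thus $\log g\in\Lie H$ and $g\in Q(k)$. By the Jordan decomposition, $H/H^0$ has no element of order $p$. So $H/Q$ is linearly reductive.

The normal unipotent subgroup $U$ acts trivially on simple $H$-modules. Hence $U(k)\subset1+J$ and $U(k)\subset\exp(\fu)$. In particular, $U$ acts trivially on $Z/\fu Z$. Conversely, for $u\in\fu$, the one-parameter group $\exp(su)$ lies in the normal unipotent subgroup $Q\cap(1+J)$ of $Q$. Therefore $\fu\subset\Lie U$.

\emph{Heights.} Choose a maximal torus and a Borel subgroup $T\subset B_Q$ of $Q$, and a Borel subgroup of $G$ containing $B_Q$. Let $\fn$ be the Lie algebra of the unipotent radical of the latter. Then $\fu\subset\fn$, and any product of $p$ elements of $\fn$ kills $V$, since $V$ is low. Let $Y$ be a simple $Q$-subquotient of $V$, with highest weight $\mu$. We claim that $Y$ is a low representation of $M$ (compare \cite{Se98} for reductive $Q$).

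For a root $\alpha$ of $M$, lift a root vector to an element $e_\alpha\in\Lie Q$ of $T$-weight $\alpha$. It is nilpotent, and it belongs to $\fn$ if $\alpha>0$. The image of $s\mapsto\exp(se_\alpha)$ in $M$ is a $T$-stable one-dimensional connected unipotent group whose Lie algebra contains our root vector. It is thus the root group of $\alpha$. Now apply all monomials in the $e_\alpha$'s, for $\alpha$ simple, to a lowest weight vector of $Y$. Their span is stable under $T$ and the $e_\alpha$'s. It is stable under the $e_{-\alpha}$'s, since $[e_{-\alpha},e_\beta]\in\Lie T$ in $\Lie M$ for simple roots $\alpha$ and $\beta$. By (F2), it is stable under the corresponding root groups, so it equals $Y$. A monomial which reaches the weight $\mu$ has length $\langle\mu,2\rho_M^\vee\rangle$, and this length is therefore less than $p$, as claimed.

By (F1), $Z/\fu Z$ is semisimple under $Q$. Since $H/Q$ is linearly reductive, it is semisimple under $H$.

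\emph{Arbitrary fields.} Let $J'$ be the radical of $\bar A$ and $\fu'=\bar\fg\cap J'$. It is sufficient to show that $J'=\bar J$, that is, that the center of $A/J$ is separable over $k$. We may assume that $p<\infty$.

We first note that the eigenvalues on $V$ of any $y\in\fg$ are separable over $k$. Let $\mathfrak{t}$ be the Lie algebra of a split maximal torus of $G$, with Weyl group $W$. By Chevalley's restriction theorem \cite[7.12]{Ja04}, the semisimple part of $y$ is conjugate to a point $z\in\bar{\mathfrak{t}}$ whose image in $\mathfrak{t}/W$ is $k$-rational. As $p>h_G$, the order of $W$ is prime to $p$. The ring of $W$-invariant functions on the reduced fiber through $z$ is thus $k$, and $k(z)/k$ is Galois. The eigenvalues of $y$ belong to $k(z)$.

Suppose now that $Y$ is a simple $A$-module, and that the center of the image of $A$ in $\End(Y)$ contains an element $a$ which is inseparable over $k$. By (F1), $V$ is a sum of absolutely irreducible representations of $G$, and $Y$ is a subquotient of one of them, say $S$. The minimal polynomial of $a$ is a $p$-th power $r^p$ over $\bar k$. Then $r(a)$ is central and nilpotent in the image of $\bar A$, so it lies in the image of $J'$. Since $\bar Y$ is free over $k(a)\otimes\bar k$, the first two steps give
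\[
\tfrac1p\dim Y=\dim r(a)^{p-1}\bar Y\leq\dim(J')^{p-1}\bar S\leq\dim\fn^{p-1}\bar S\leq1.
\]
The last inequality holds because $\hgt(S)\leq p-1$, so that $\fn^{p-1}\bar S$ lies in the highest weight line. Thus $k(a)$ is purely inseparable of degree $p$, $Y$ is a line over $k(a)$, and $A$ acts on $Y$ through $k(a)$. As $\fu'\bar Y=J'\bar Y\neq0$, the space $\fg\cap A$ does not act on $Y$ by scalars in $k$. Some $y\in\fg$ therefore has an eigenvalue in $k(a)\setminus k$, a contradiction.
\end{proof}

\subsection{The weight filtration}

Apply lemma~\ref{lem:min} to the lattice of \emph{all} subspaces of $\bar V$ and to the map $Z\mapsto\fu Z$. We denote by $\bP(\fu)\subset\bF(\bar V)$ the resulting convex set, and by $\bar w$ its element of minimal norm.

\begin{prop}\label{prop:first}
The filtration $\bar w$ is the base change of $w=w(\Sub_H(V))$, and $w$ belongs to $\bF(G,k)$.
\end{prop}

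\begin{proof}
\emph{Rationality and invariance.} In the flag variety of filtrations on $V$ which have the same type as $\bar w$, let $\mathcal{P}$ be the closed $k$-subscheme defined by the conditions $\fu f(\gamma)\subset f(\gamma+1)$. It is stable under $H$. Since the type determines the norm, $\bar w$ is its only $\bar k$-point. We claim that the tangent space at this point is zero.

Split $\bar w$ by a grading of $\bar V$. A nonzero tangent vector has the form $(1+\epsilon y)\bar w$ with $\epsilon^2=0$, where $y=\sum_{c>0}y_{-c}$ is a nonzero sum of endomorphisms of negative degrees, and $[u,y]$ has degrees $\geq1$ for all $u\in\fu$. Take the largest $c$ with $y_{-c}\neq0$. Looking at degree $1-c$, we find that $y_{-c}$ commutes with the degree one component of every $u\in\fu$. Its kernel $Z$ and its image $I$ thus belong to the lattice $\Lambda$ of $\bar w$. But
\[
\delta(Z)+\delta(I)=\delta(\bar V)-c\dim I<0,
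\]
which contradicts lemma~\ref{lem:min}.

Hence $\mathcal{P}=\operatorname{Spec}k$, and $\bar w$ comes from a filtration on $V$ which is stable under the group scheme $H$. By proposition~\ref{prop:radical}, $\bP(\rad)$ is the set of $k$-rational $H$-stable elements of $\bP(\fu)$. This proves the first assertion.

\emph{Projection.} For the second one, we may work over $\bar k$ by \ref{sub:buildings}. Since $\|\pr(\bar w)\|\leq\|\bar w\|$, it is sufficient to show that $\pr$ preserves $\bP(\fu)$.

Let $f\in\bP(\fu)$, $f'=\pr(f)$ and $u\in\fu$. The operator $t^{-1}u$ does not increase the norm $\alpha_f$. By (F2), the same holds for the element
\[
g=\exp(t^{-1}u)=\sum_{j<p}t^{-j}u^j/j!
\]
of $G(\bar k((t)))$, and for its inverse. So $g$ fixes $\alpha_f$, and by (F4) it also fixes $\alpha_{f'}$. For $v\in f'(\gamma)$, the coefficient of $t^{-1}$ in $gv$ is $uv$, therefore
\[
e^{1-(f')^\sharp(uv)}\leq\alpha_{f'}(gv)=\alpha_{f'}(v)\leq e^{-\gamma}.
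\]
This says that $uv\in f'(\gamma+1)$, as required.
\end{proof}

\subsection{The derived lattice}\label{sub:derived}

\subsubsection{}

Let $N$ be a smooth affine $k$-group with a real cocharacter $\lambda$. For a representation $Y$ of $N$ or $\bar N$, set $\delta(Y)=\sum\gamma\dim Y_\gamma$. We say that $Y$ is \emph{balanced} if $\delta(Y)=0$ and $\delta(Z)\geq0$ for every $\bar N$-stable subspace $Z$ of $\bar Y$. This means that $\bar Y$ is semi-stable of slope $0$ for the degree $-\delta$. Balanced representations are thus stable under direct sums, kernels and cokernels. The next lemma is an instance of Cornut's method.

\begin{lem}\label{lem:balanced}
Let $N\to L$ be a homomorphism to a reductive group. If one faithful representation of $L$ is balanced, then all representations of $L$ are. In particular, balanced representations are stable under tensor products and duals.
\end{lem}

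\begin{proof}
We may assume that $k=\bar k$. Let $Y=Y_1\oplus Y_2$ in $\Rep(L)$, with $Y_1$ faithful and balanced. Let $g\in\bF(L,k)\subset\bF(Y)$ be the filtration split by $-\lambda$. On an $N$-stable subspace $Z$, it induces a filtration of degree $-\delta(Z)$. By \cite[2.4.4]{Co18}, the Harder-Narasimhan filtration $f$ of $(\Sub_N(Y),-\delta)$ is therefore the unique $N(k)$-fixed point of $\bF(Y)$ closest to $g$. The projection to $\bF(L,k)$ is non-expanding and $N(k)$-equivariant, and it fixes $g$. Hence it fixes $f$, and $f\in\bF(L,k)$. Now $f$ is the sum of the Harder-Narasimhan filtrations of $Y_1$ and $Y_2$. It is thus trivial on the faithful representation $Y_1$, so $f=0$ and $Y_2$ is balanced. For the last assertion, take for $L$ a product of two general linear groups.
\end{proof}

\subsubsection{}

Let now $\lambda$ be any real cocharacter of $G$ which splits $w$. We use it to identify $\Gr_wV$ with $V$.

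\begin{prop}\label{prop:derived}
There is a closed subgroup scheme $H'$ of $G$ such that the derived lattice of $\Sub_H(V)$ equals $\Sub_{H'}(V)$.
\end{prop}

\begin{proof}
The group $H$ lies in the parabolic subgroup of $G$ which stabilizes $w$. Let $H_0$ be its image in the Levi quotient $Z_G(\lambda)$. Let $\fu_1\subset\fg$ be the space of degree one components of the elements of $\fu$. It is normalized by $H_0$. By proposition~\ref{prop:radical}, the lattice $\Lambda$ of $w$ consists of the graded subspaces of $V$ which are stable under $H_0$ and $\fu_1$.

Let $N\subset G$ be the smooth connected subgroup generated by the morphism
\[
T_\lambda\times\fu_1\to G,\qquad(s,u)\mapsto s\exp(u).
\]
It is the schematic image of the $H_0$-equivariant product map $(T_\lambda\times\fu_1)^m\to G$ for $m\gg0$, so it is normalized by the group scheme $H_0$. By (F2), a subspace of $\bar V$ is $\bar N$-stable if and only if it is graded and $\fu_1$-stable. Thus $\Lambda=\Sub_{N\rtimes H_0}(V)$. Moreover, lemma~\ref{lem:min} applied to $\bar w$ says that $V$ is a balanced representation of $N$.

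Let $\mathsf{B}$ be the full subcategory of $\Rep(N\rtimes H_0)$ made of the representations whose restriction to $N$ is balanced. By lemma~\ref{lem:balanced}, it is a Tannakian category, neutralized by the forgetful functor, and it contains the restrictions of all representations of $G$. Its Tannaka group therefore maps to $G$. Let $H'$ be the image. Then $\Sub_{H'}(V)$ is the lattice of subobjects of $V$ in $\mathsf{B}$, and these are precisely the $Z\in\Lambda$ with $\delta(Z)=0$.
\end{proof}

\subsection{Compatibility with $\otimes$-products}

\subsubsection{}

We now iterate, and we remove the assumption on the Coxeter number.

\begin{prop}\label{prop:core}
Let $G$ be split, let $G\subset GL(V)$ be a low faithful representation, and let $H\subset G$ be a closed subgroup scheme. Then the iterated weight filtration of $V\in\Rep(H)$ is split by commuting real cocharacters of $G$.
\end{prop}

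\begin{proof}
\emph{The case $p>h_G$.} Suppose that $\lambda_1,\ldots,\lambda_n$ commute and split $(w_1,\ldots,w_n)$, and that they identify $X_n$ with $\Sub_{H_n}(V)$ for some $H_n\subset G$. Then $w_{n+1}\in\bF(G,k)$ by proposition~\ref{prop:first}. The elements of $X_n$ are graded, so the parabolic subgroup of $w_{n+1}$ contains $T_{\lambda_1}\cdots T_{\lambda_n}$. Choose a maximal split torus of this parabolic which contains $T_{\lambda_1}\cdots T_{\lambda_n}$. It contains a splitting $\lambda_{n+1}$ of $w_{n+1}$. Proposition~\ref{prop:derived} provides $H_{n+1}$, and we conclude by induction.

\emph{The general case.} By (F1), $V$ is a sum of absolutely irreducible representations of $G$. The height of such a summand is a sum of contributions from the simple factors of $G$. A factor with Coxeter number $h$ which acts non-trivially contributes at least $h-1$, as one sees on a chain of coroots from a suitable simple coroot to the highest one. Thus $h_G\leq p$.

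Let $G_1,\ldots,G_m$ be the simple factors with Coxeter number $p$. They have type $A_{p-1}$, since the other Coxeter numbers are even and larger than $2$. The fundamental weights of $A_{p-1}$ have heights $j(p-j)$. So if $G_i$ acts non-trivially on a summand, it acts by the standard representation of $SL(p)$ or by its dual, and all other simple factors act trivially there. Fix one such summand $V_i$. Then $G_i=SL(V_i)$, and the other summands on which $G_i$ acts non-trivially are twists of $V_i$ or $V_i^\ast$ by characters of $G$. Let $V_0$ be the sum of the summands on which $G_1,\ldots,G_m$ act trivially, and let $G_0$ be the product of the remaining simple factors. Then $G_0$ is the derived group of the image of $G$ in $GL(V_0)$.

By the first case, $\cW(V_0)$ is split by commuting cocharacters of this image. By lemmas~\ref{lem:min} and \ref{lem:formal}, they are killed by the determinant of every irreducible summand of $V_0$, so they are cocharacters of $G_0$. Likewise for $i\geq1$, any grading which splits $\cW(V_i)$ comes from cocharacters of $G_i$. The sums over $0\leq i\leq m$ of these cocharacters split $\cW(V)$, by lemma~\ref{lem:formal}.
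\end{proof}

\subsubsection{}

Let $\sT$ be a $k$-linear Tannakian category, whose ground field may be any extension of $k$. Let $x:\Rep(G)\to\sT$ be an exact $k$-linear $\otimes$-functor. An \emph{exact $\otimes$-filtration} on $x$ is a lift of $x$ to an exact $\otimes$-functor with values in $\Gamma$-filtered objects. Here exactness means that subrepresentations and quotients carry the induced filtrations.

\begin{thm}\label{thm:tannakian}
Suppose that $G$ has a low faithful representation. Then there is a unique exact $\otimes$-filtration $\cW_x$ on $x$ such that
\[
\cW_x(\tau)=\cW(x(\tau))\quad\text{for every low }\tau\in\Rep(G).
\]
\end{thm}

\begin{proof}
Let $\tau$ be low and faithful. Every $\sigma\in\Rep(G)$ is a subquotient of a sum of tensor products of copies of $\tau$ and $\tau^\ast$. An exact $\otimes$-filtration is thus determined by its value at $\tau$, and we may assume that $\sT$ is generated by $x(\tau)$.

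The gerbe of fiber functors of $\sT$ is then a smooth algebraic stack: fppf locally, it is the classifying stack of some $H\subset GL(n)$, which has the smooth atlas $GL(n)/H$. So it has a point over a finite separable extension. Since $G$ is smooth, there is therefore a finite Galois extension $k'$ of the ground field of $\sT$ such that $G_{k'}$ is split, $\sT_{k'}=\Rep(H)$ for a closed subgroup scheme $H$ of $G_{k'}$, and $x$ becomes the restriction functor.

By lemma~\ref{lem:galois} and proposition~\ref{prop:core}, $\cW(x(\tau))_{k'}$ is split by commuting real cocharacters of $G_{k'}$. These define an exact $\otimes$-filtration on the standard fiber functor of $G_{k'}$. Its value at $\sigma$ is obtained from its value at $\tau$ by taking duals, tensor products, sums and a subquotient, so it comes from a filtration of $x(\sigma)$ in $\sT$. We obtain an exact $\otimes$-filtration $\mathcal{F}_\tau$ on $x$ with $\mathcal{F}_\tau(\tau)=\cW(x(\tau))$.

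We conclude as in \cite[4.2.2]{Co18}. If $\sigma$ is low, then $\tau\oplus\sigma$ is low and faithful. By lemma~\ref{lem:formal}, $\mathcal{F}_{\tau\oplus\sigma}$ agrees with $\cW$ on both $\tau$ and $\sigma$. Hence $\mathcal{F}_{\tau\oplus\sigma}=\mathcal{F}_\tau$ and $\mathcal{F}_\tau(\sigma)=\cW(x(\sigma))$.
\end{proof}

\begin{cor}\label{cor:tensor}
For objects $E_i$ of $\sT$ of ranks $d_i\geq1$ with $\sum(d_i-1)<p$,
\[
\cW(E_1\otimes\cdots\otimes E_n)=\cW(E_1)\otimes\cdots\otimes\cW(E_n).
\]
On objects of rank $d$, $\cW$ commutes with $\Sym^r$ if $r\geq1$ and $r(d-1)<p$, and with $\bigwedge^r$ if $0<r<d$ and $r(d-r)<p$.
\end{cor}

\begin{proof}
View the $E_i$'s as vector bundles on the gerbe of fiber functors. Their frame bundles define an exact $\otimes$-functor $\Rep(\prod GL(d_i))\to\sT$ which maps the standard representations to the $E_i$'s. The sum of the standard representations is low and faithful. Their tensor product has height $\sum(d_i-1)$, while $\Sym^r$ and $\bigwedge^r$ have heights $r(d-1)$ and $r(d-r)$.
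\end{proof}

\section{The refined Harder-Narasimhan formalism on quasi-Tannakian categories}\label{sec:quasi}

\subsection{Refined HN-filtrations}\label{sub:setup}

We work in the set-up of \cite[4.2]{Co18}. Thus $\sA$ is a $k$-linear Tannakian category, $\sC$ is an essentially small $k$-linear quasi-abelian $\otimes$-category, and $\omega:\sC\to\sA$ is a faithful exact $k$-linear $\otimes$-functor which identifies the strict subobjects of any $E$ with the subobjects of $\omega(E)$. Ranks and tensor products of filtrations are computed in $\sA$. We are given a degree function on $\sC$, additive on short exact sequences and non-decreasing on mono-epis. We also assume that $\sC$ is rigid.

For $E\in\sC$, let $\Gr^\gamma E$ be the graded pieces of $\HN(E)$. The strict subobjects $Z$ of $\Gr^\gamma E$ with $\deg Z=\gamma\rank Z$ form a modular lattice of finite length. The iterated weight filtrations of these lattices refine $\HN(E)$ into a $\Gamma$-filtration $\RHN(E)$, as in \ref{sub:gamma}. This is the \emph{refined Harder-Narasimhan filtration} of \cite{HKKP1,HKKP2}.

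We call a semi-stable object \emph{polystable} if the above lattice is complemented. The graded pieces of $\RHN(E)$ are polystable, and $E\neq0$ is polystable if and only if $\RHN(E)$ has a single jump.

\subsection{Compatibility with $\otimes$-products}

\subsubsection{}

A mono-epi of $\sC$ which preserves the degree need not be invertible. We thus have to localize the category of semi-stable objects to make it abelian.

\begin{lem}\label{lem:T}
Suppose that $\HN$ is a $\otimes$-functor. Then $E\mapsto(\Gr^\gamma E)_\gamma$ defines a $\otimes$-functor $\Gr$ from $\sC$ to a $k$-linear Tannakian category $\sT$, on which $\omega$ induces a faithful exact $\otimes$-functor to $\sA$. The subobjects of $\Gr E$ in $\sT$ are the families of strict subobjects $Z_\gamma\subset\Gr^\gamma E$ with $\deg Z_\gamma=\gamma\rank Z_\gamma$.
\end{lem}

\begin{proof}
Let $\sS$ be the category of finitely supported families $(E_\gamma)_{\gamma\in\mathbb{R}}$ in $\sC$, with $E_\gamma$ semi-stable of slope $\gamma$. It is a rigid $\otimes$-category, since the $\otimes$-functor $\HN$ also preserves duals. For a nonzero morphism $a$ between semi-stable objects of slope $\gamma$, the slopes of its coimage and image satisfy $\gamma\leq\mu(\operatorname{coim}a)\leq\mu(\operatorname{im}a)\leq\gamma$. So $\sS$ is stable under kernels and cokernels, and hence under fiber products. The functor $\omega$ preserves these, because it is faithful, exact and bijective on strict subobjects.

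Let $\sT$ have the same objects as $\sS$. Its morphisms from $E$ to $F$ are the morphisms $\omega(a)\omega(s)^{-1}:\omega(E)\to\omega(F)$, where $s:E'\to E$ and $a:E'\to F$ are in $\sS$ and $\omega(s)$ is invertible. They are stable under tensor products and, using fiber products, under sums and compositions. A morphism of $\sT$ which is invertible in $\sA$ is invertible in $\sT$.

Up to an isomorphism of its source, any morphism of $\sT$ is a morphism $a:E\to F$ of $\sS$. Its kernel in $\sS$ is plainly a kernel in $\sT$. Its cokernel $F/I$ is a cokernel in $\sT$. Indeed, if a fraction with denominator $s:F'\to F$ kills $I$, then its numerator factors through $F'/s^{-1}I$, and $F'/s^{-1}I\to F/I$ is inverted by $\omega$. Therefore $\sT$ is abelian, $\omega$ is faithful and exact on it, $\End_\sT(1)$ is a field, and the subobjects in $\sT$ are as stated. A fiber functor on $\sA$ gives one on $\sT$.

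Finally, tensor products preserve cokernels in the rigid category $\sC$. This yields a natural morphism $\Gr E\otimes\Gr F\to\Gr(E\otimes F)$ in $\sS$. It is invertible in $\sA$, hence also in $\sT$.
\end{proof}

\subsubsection{}

Here is our main result. Recall that $p=\infty$ in characteristic zero.

\begin{thm}\label{thm:main}
In the set-up of section~\ref{sub:setup}, suppose that $\HN$ is a $\otimes$-functor.
\begin{enumerate}
\item The filtration $\RHN$ is functorial, and for nonzero objects $E_1,\ldots,E_n$ of $\sC$ with $\sum(\rank E_i-1)<p$,
\[
\RHN(E_1\otimes\cdots\otimes E_n)=\RHN(E_1)\otimes\cdots\otimes\RHN(E_n).
\]
In characteristic zero, $\RHN$ is thus a $\otimes$-functor.
\item Let $G$ be a reductive group over $k$ with a faithful representation of height $<p$. Let $x:\Rep(G)\to\sC$ be an exact $k$-linear $\otimes$-functor such that $\HN\circ x$ is exact. Then there is a unique exact $\otimes$-filtration $\mathcal{F}_x$ on $x$ such that
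\[
\mathcal{F}_x(\tau)=\RHN(x(\tau))\quad\text{whenever}\quad\hgt(\tau)<p.
\]
Its first layer is $\HN\circ x$.
\end{enumerate}
\end{thm}

\begin{proof}
By lemmas~\ref{lem:T} and \ref{lem:formal}, $\RHN(E)$ corresponds under \ref{sub:gamma} to the pair formed by $\HN(E)$ and the filtration $\cW(\Gr E)$, computed in $\sT$. So (1) follows from lemma~\ref{lem:formal} and corollary~\ref{cor:tensor}. In (2), $\Gr\circ x:\Rep(G)\to\sT$ is an exact $\otimes$-functor, and we take for $\mathcal{F}_x$ the pair formed by $\HN\circ x$ and the filtration $\cW_{\Gr\circ x}$ of theorem~\ref{thm:tannakian}. It is unique, being determined by its value on a faithful representation.
\end{proof}

By \cite[4.3.1]{Co18}, the assumptions on $\HN$ hold whenever $(\sC,\deg)$ and $x$ are good in Cornut's sense. His numerical criterion thus controls every layer of $\RHN$.

\section{Examples and counterexamples}\label{sec:examples}

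\subsection{The three cases}

The following categories are rigid, with the usual dual filtrations and dual norms. It is shown in \cite[\S5]{Co18} that they are good, and that so are the indicated functors $x$.
\begin{itemize}
\item The category $\Fil_k^\ell$ of $k$-vector spaces filtered over a separable extension $\ell$, with any $x\in\bF(G,\ell)$.
\item The category $\Norm_k^K$ of $k$-vector spaces with a splittable norm over a Henselian valued field $K$, with any $x\in\mathbf{B}^e(G,K)$. Here $k$ lies in the valuation ring, and the residue field is separable over $k$.
\item The category $\Norm_K^\varphi$ of normed \'etale $\varphi$-modules over a Henselian valued extension $K$ of $k=\mathbb{F}_q$, with any faithful exact $k$-linear $\otimes$-functor $x$.
\end{itemize}
We obtain:

\begin{cor}
The conclusions of theorem~\ref{thm:main} hold in these three cases.
\end{cor}

\subsection{Optimality of the bounds}

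Suppose now that $p<\infty$. Let $K$ be as in the second case, with a non-trivial absolute value, for instance $K=k((t))$.

\subsubsection{}\label{sub:Ga}

Fix $s\in K$ with $|s|>1$. For a representation $\phi:\Ga\to GL(V)$, let $\alpha_0$ be the gauge norm of the lattice spanned by $V$ in $V\otimes K$, and set $\alpha=\alpha_0\circ\phi(s)$. This defines an exact $\otimes$-functor $\Rep(\Ga)\to\Norm_k^K$.

Let $Z\subset V$ be a subspace of dimension $r$, and let $z\in\bigwedge^rV$ be a generator of $\bigwedge^rZ$. If the polynomial $T\mapsto\phi(T)z$ has degree $m$, then
\[
\deg(Z,\alpha)=-\log\alpha_0(\phi(s)z)=-m\log|s|.
\]
This is non-positive, and it vanishes exactly when $Z$ is $\Ga$-stable. So $(V,\alpha)$ is semi-stable of slope $0$, and the other layers of $\RHN(V,\alpha)$ are those of $\cW(V,\phi)$.

\begin{thm}\label{thm:sharp}
The bounds of theorem~\ref{thm:main} are optimal for $\sC=\Norm_k^K$.
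\begin{enumerate}
\item Let $n\geq2$ and $d_1,\ldots,d_n\geq2$, with $\sum(d_i-1)\geq p$. There are semi-stable objects $E_i$ of rank $d_i$ such that $\RHN(\bigotimes E_i)\neq\bigotimes\RHN(E_i)$.
\item Let $G$ be split, with a faithful representation of height $<p$. There is an $x\in\mathbf{B}^e(G,K)$ such that for every nonzero $\tau\in\Rep(G)$,
\[
\mathcal{F}_x(\tau)=\RHN(x(\tau))\iff\hgt(\tau)<p.
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Proof of $(2)$.} Fix a pinning $(T,B,(e_\alpha))$ of $G$ over the prime field and set $u=\sum e_\alpha$. We have seen that $p\geq h_G$. The canonical $B$-equivariant exponential map of the unipotent radical of $B$ \cite[2.2]{BDP17} then gives a homomorphism $\phi:\Ga\to G$, $a\mapsto\exp(au)$. Let $x$ be the composite of the restriction along $\phi$ with the functor of \ref{sub:Ga}. It is a $G(K)$-translate of the origin of $\mathbf{B}^e(G,K)$, and by \ref{sub:Ga} we may compute in $\Rep(\Ga)$.

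In any representation of $G$, we have $\phi(a)=\sum_ja^ju^{(j)}$, where $u^{(j)}$ has degree $j$ for $\rho^\vee$. Moreover $u^{(1)}=u$ and $u^p=p!\,u^{(p)}=0$. The radical of a $\Ga$-stable subspace $Z$ is $\sum_{j\geq1}u^{(j)}Z$. So the filtration split by $\rho^\vee$ belongs to $\bP(\rad)$.

Let $w\in\bF(G,k)$ be the layer of $\mathcal{F}_x$ which follows $\HN\circ x=0$. On a low faithful representation, it is the weight filtration, so $u$ has degrees $\geq1$ for $w$. The regular nilpotent element $u$ lies in the Lie algebra of a single Borel subgroup. Hence the parabolic subgroup of $w$ is $B$, and $w$ is split by a real cocharacter $\lambda$ of $T$ with $\langle\alpha,\lambda\rangle\geq1$ for all simple roots $\alpha$. Then $\lambda-\rho^\vee$ is dominant, which gives $\|\lambda\|^2\geq\|\rho^\vee\|^2+\|\lambda-\rho^\vee\|^2$. By minimality, $\lambda=\rho^\vee$.

Let now $\tau$ have height $m\geq p$, and pick a vector $v\neq0$ of degree $-m/2$ for $\rho^\vee$. Let $r$ be the least integer with $u^rv=0$, so that $r\leq p$. The graded subspace $b$ spanned by $v,uv,\ldots,u^{r-1}v$ belongs to the lattice $\Lambda$ of $w(\tau)$, since the $u^{(j)}$'s with $j\geq2$ have degree $>1$. But
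\[
\delta(b)=\sum_{j=0}^{r-1}\Bigl(j-\frac m2\Bigr)=\frac{r(r-1-m)}{2}<0.
\]
By lemma~\ref{lem:min}, $w(\tau)$ is not the weight filtration. The converse is theorem~\ref{thm:main}.

\emph{Proof of $(1)$.} Set $d'_i=\min(d_i,p)$, so that still $\sum(d'_i-1)\geq p$. Apply (2) to $G=\prod GL(d'_i)$. The standard representations $\tau_i$ are low, and their tensor product is not. The $x(\tau_i)$'s thus give a counterexample in ranks $d'_i$. Since $\RHN$ is compatible with direct sums, we may add $d_i-d'_i$ copies of the unit object to $x(\tau_i)$.
\end{proof}

\begin{rem}
No other choice of a refinement would remove the restriction in characteristic $p$. Take $\sC=\Rep(\mathbb{Z}/p)$ with $\deg=0$, and let $J_d$ be the Jordan block of size $d$. Then $J_p\otimes J_2\simeq J_p\oplus J_p$. Suppose that a functorial $\Gamma$-filtration is compatible with this tensor product. Comparing extreme jumps shows that it has a single jump on $J_2$, which is not semisimple.
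\end{rem}

\end{document}
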